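\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheoremstyle{colon}{}{}{\itshape}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:} }{\hfill$\Box$\par\medskip}
\newcommand{\h}{\mathcal H}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathbb N}
\newcommand{\fti}{\{f_i\}_{i\in I}}
\newcommand{\ftj}{\{f_i\}_{i\in J}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\id}{\mathrm{Id}}

\begin{document}
\title{Representing systems containing an unconditional basis and Banach spaces without a copy of $\ell^1$.}
\author{Claude}
\date{Autonomous unpublished manuscript}
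\maketitle

\begin{abstract}
Casazza and Christensen showed that a Hilbert space frame contains a Riesz basis when all its subfamilies are frames for their closed spans. We extend this to arbitrary sequences in any Banach space without a copy of $\ell^1$: if every subfamily expands the elements of its closed span in unconditionally convergent series, then the sequence contains an unconditional basis for its closed span. This statement holds in all quotients of a Banach space exactly when the space has no copy of $\ell^1$. Its analogue for conditionally convergent series is false even in Hilbert space. Finally, for frames it is enough to test the complete subfamilies, while for general sequences it is not.
\end{abstract}

\section{Introduction.}

Let $X$ be a real or complex Banach space and $\fti$ a countable family in $X$. For $J\subseteq I$ we write $[J]$ for the closed span of $\ftj$. The family $\ftj$ is {\it complete} if $[J]=X$, and {\it minimal} if none of its elements lies in the closed span of the others. We call it {\it unconditionally representing} if every $f\in[J]$ is the sum of an unconditionally convergent series
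$$f=\sum_{i\in J}c_if_i ,$$
and {\it u-independent} if the only such series with sum $0$ has all $c_i=0$. A standard application of the open mapping theorem shows that $\ftj$ is an unconditional basis for $[J]$ if and only if it has both properties. In that case we say that it is {\it unconditional basic}.

A family in a Hilbert space $\h$ is a {\it frame} if there are $A,B>0$ with
$$A\|f\|^2\le\sum_{i\in I}|\ip{f}{f_i}|^2\le B\|f\|^2,\qquad f\in\h ,$$
and a {\it Bessel sequence} if the second inequality holds. Frames are unconditionally representing, and the u-independent frames are the Riesz bases. An unconditionally representing family is a much more general object. It need not satisfy either inequality, and the coefficients $c_i$ need not depend linearly on $f$.

A frame need not contain a Riesz basis [CC2], or even a basis with brackets [V]. Christensen [Ch] proved that it does contain one if all its subfamilies are frames for their closed spans with a common lower bound. Casazza and Christensen [CC1] removed the common bound. The remaining hypothesis is now called the {\it subframe property}, and Casazza [Ca] went on to describe the structure of the frames which have it. These arguments use orthogonal projections and the upper frame bound, which makes the far elements of a frame almost invisible to any fixed finite-dimensional subspace.

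In the first part of the paper we dispense with both. We prove (Theorem 2.4) that in a Banach space without a copy of $\ell^1$, a sequence whose subfamilies are all unconditionally representing contains an unconditional basis for its closed span. Only the u-independent subfamilies need to be tested. Moreover, the basis can be obtained from any maximal linearly independent subfamily by deleting finitely many elements.

In the second part we examine the hypotheses. The theorem is false in general Banach spaces, and its validity in all quotients of $X$ characterizes the spaces $X$ without a copy of $\ell^1$ (Theorem 3.1). This is a counterpart to the characterization in [CC1] of the spaces without a copy of $c_0$. Unconditional convergence cannot be replaced by ordinary convergence, even in Hilbert space and even if we ask only for a complete minimal subfamily (Theorem 4.1). Lastly, for frames it suffices to test the complete subfamilies (Theorem 5.2), and an example shows that this fails for general sequences.

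\section{Sequences containing an unconditional basis.}

The result that we extend is [CC1, Theorem 2.4].

\begin{theorem}[Casazza, Christensen]
A frame with the subframe property contains a Riesz basis.
\end{theorem}

We will not use it. Our first task is to find a substitute for the upper frame bound. Fix a family $\fti$ in $X$. For a family of scalars $c=\{c_i\}_{i\in I}$ put
$$\tn{c}=\sup\Big\{\Big\|\sum_{i\in F}\theta_ic_if_i\Big\| : F\subseteq I \mbox{ finite},\ |\theta_i|\le1\Big\}.$$
This is finite if $\sum c_if_i$ converges unconditionally. For $L\subseteq I$ and $g\in X^*$ put
$$p_L(g)=\sup\Big\{\sum_{i\in L}|c_i\,g(f_i)| : \tn{c}\le1\Big\}.$$
Each $p_L$ is a seminorm, and $p_L(g)$ is increasing and subadditive in $L$. A suitable choice of the $\theta_i$ gives
\begin{equation}\label{pL}
p_L(g)\le\big\|g|_{[L]}\big\|\le\|g\| .
\end{equation}

Call $L\subseteq I$ {\it small} if $\{f_i\}_{i\in L}$ becomes unconditional basic when finitely many elements are deleted, and {\it large} otherwise. Finite sets are small, and so are subsets of small sets.

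We use James' theorem [LT, Theorem 1.c.9] that an unconditional basis of a space without a copy of $\ell^1$ is shrinking. This means that the norms of the restrictions of a functional to the spans of the tails tend to $0$. By (\ref{pL}), if $X$ has no copy of $\ell^1$ and $L$ is small, then
\begin{equation}\label{james}
\inf_{F\ \mathrm{finite}}p_{L\setminus F}(g)=0\qquad\mbox{for all } g\in X^* .
\end{equation}
For a frame with norms bounded below, (\ref{james}) also holds for $L=I$. In general it does not, but we can restore it along a filter at the price of one dimension.

\begin{lemma}
Suppose that $X$ has no copy of $\ell^1$ and that $I$ is large. There is a filter $\F$ on $I$, consisting of large sets and containing all cofinite sets, such that the subspace
$$Z=\Big\{g\in X^*:\inf_{L\in\F}p_L(g)=0\Big\}$$
has codimension at most one in $X^*$.
\end{lemma}

\begin{pf}
If (\ref{james}) holds for $L=I$, take the filter of cofinite sets. Otherwise (\ref{james}) and subadditivity show that $I$ is not a finite union of small sets. Hence there is an ultrafilter $\F$ containing the complement of every small set. It contains the cofinite sets, and all its members are large.

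Let $g,h\in X^*$. After interchanging them if necessary, we have $|g(f_i)|\le|h(f_i)|$ on a member of $\F$. On this set write $g(f_i)=\lambda_ih(f_i)$ with $|\lambda_i|\le1$, and let $\lambda$ be the limit of $\lambda_i$ along $\F$. For each $\epsilon>0$ there is an $L\in\F$ such that
$$|(g-\lambda h)(f_i)|\le\epsilon|h(f_i)|,\qquad i\in L .$$
Then $p_L(g-\lambda h)\le\epsilon\|h\|$ by (\ref{pL}). Thus $g-\lambda h\in Z$, so any two elements of $X^*/Z$ are linearly dependent.
\end{pf}

Erd\H{o}s and Straus [ES] showed that every linearly independent sequence has a subsequence admitting no nontrivial series with sum $0$. The next proposition is in the same spirit, but the subsequence must also retain the failure to be a basis.

\begin{proposition}
Suppose that $X$ has no copy of $\ell^1$, that $\fti$ is linearly independent, and that $I$ is large. Then some subfamily is u-independent but not unconditional basic.
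\end{proposition}

\begin{pf}
Take $\F$ and $Z$ from Lemma 2.2. The space $Z_\perp$ of vectors in $X$ annihilated by $Z$ has dimension at most one. If it contains a nonzero finite linear combination of the $f_i$, delete one index occurring in that combination. By linear independence, we obtain a cofinite set $L_0$ with
$$Z_\perp\cap\spn\{f_i\}_{i\in L_0}=\{0\}.$$
So $Z$ separates the points of $[A]$ for every finite $A\subseteq L_0$.

Put $A_0=\emptyset$. We construct finite sets $A_1\subseteq A_2\subseteq\cdots\subseteq L_0$, sets $L_0\supseteq L_1\supseteq\cdots$ in $\F$, and functionals $g_{n,a}\in Z$ for $a\in A_n$, such that:
\begin{itemize}
\item[(a)] $A_n\setminus A_{n-1}\subseteq L_{n-1}$, and $\{f_i\}_{i\in A_n}$ has unconditional constant at least $n$;
\item[(b)] $g_{n,a}(f_i)=\delta_{a,i}$ for $a,i\in A_n$;
\item[(c)] $p_{L_n}(g_{n,a})\le1/n$ for $a\in A_n$.
\end{itemize}
Suppose that $A_{n-1}$ and $L_{n-1}$ are given. Since $L_{n-1}$ is large, it has finite subsets with arbitrarily large unconditional constants. Adding one of them to $A_{n-1}$ gives (a). Since $Z$ separates the points of $[A_n]$, we can choose functionals in $Z$ satisfying (b). There are finitely many of them, so the definition of $Z$ gives an $L_n\in\F$ with $L_n\subseteq L_{n-1}$ which satisfies (c).

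Let $J=\bigcup_nA_n$. By (a), $\ftj$ is not unconditional basic, and $J\setminus A_n\subseteq L_n$ for every $n$. Suppose that $\sum_{i\in J}c_if_i$ converges unconditionally to $0$, and put $c_i=0$ outside $J$. For $a\in A_n$, applying $g_{n,a}$ gives
$$|c_a|=\Big|\sum_{i\in J\setminus A_n}c_i\,g_{n,a}(f_i)\Big|\le\frac{\tn{c}}{n}.$$
Letting $n\to\infty$, we get $c_a=0$ for every $a\in J$.
\end{pf}

\begin{theorem}
Let $X$ be a Banach space with no subspace isomorphic to $\ell^1$. For a family $\fti$ in $X$, the following are equivalent:
\begin{itemize}
\item[(1)] Every subfamily is unconditionally representing.
\item[(2)] Every u-independent subfamily is unconditionally representing.
\item[(3)] Every linearly independent subfamily consists of an unconditional basis for its closed span and finitely many further elements.
\item[(4)] Every subfamily contains an unconditional basis for its closed span.
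\end{itemize}
In particular, under (1) or (2), $\fti$ contains an unconditional basis for $[I]$.
\end{theorem}

\begin{pf}
The implications $(4)\Rightarrow(1)\Rightarrow(2)$ are clear. To get $(3)\Rightarrow(4)$, pass to a maximal linearly independent subfamily, which has the same span.

Assume (2), so that every u-independent subfamily is unconditional basic. Let $\ftj$ be linearly independent. By Proposition 2.3 applied to this family, $J$ is small. So some cofinite $L\subseteq J$ indexes an unconditional basic family. The finitely many $f_i$ with $i\in J\setminus L$ span $[J]/[L]$, and we can choose a basis of this quotient among them. Adding the chosen elements to $\{f_i\}_{i\in L}$ gives an unconditional basis for $[J]$.
\end{pf}

The theorem applies to all reflexive spaces and to $c_0$. In a Hilbert space, normalized unconditional bases are Riesz bases [LT, Section 2.b], so we obtain the following.

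\begin{corollary}
Let $\fti$ be any complete family in a Hilbert space $\h$. If all its subfamilies are unconditionally representing, then $\{f_i/\|f_i\|\}_{i\in J}$ is a Riesz basis for $\h$ for some $J\subseteq I$. This applies whenever each subfamily can be made a frame for its closed span by multiplying its elements by scalars, even if the scalars depend on the subfamily.
\end{corollary}

Under the subframe property, the family $\ftj$ in the corollary is a u-independent frame, so we recover Theorem 2.1. Already for frames the new hypothesis is strictly weaker.

\medskip\noindent{\bf Example:}
Let $\{e_n\}$ be an orthonormal basis, and take $n$ copies of $e_n/\sqrt n$ for each $n$. This is a tight frame, and all its subfamilies are unconditionally representing. Multiply its elements by any nonzero scalars so as to get a frame, with upper bound $B$. The shortest multiple of $e_n$ then has norm at most $\sqrt{B/n}$, and these shortest multiples form a complete subfamily which is not a frame. So no such rescaling has the subframe property. The original frame contains no Riesz basis, which shows that the normalization in Corollary 2.5 is needed.

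\section{Banach spaces containing $\ell^1$.}

The goal of this section is the following characterization.

\begin{theorem}
For a Banach space $X$, the following are equivalent:
\begin{itemize}
\item[(1)] $X$ has no subspace isomorphic to $\ell^1$.
\item[(2)] In every quotient of $X$, each sequence whose subfamilies are all unconditionally representing contains an unconditional basis for its closed span.
\end{itemize}
\end{theorem}

It follows from Theorem 2.4 and a single example.

\begin{proposition}
There are a separable Banach space $Y$ and a bounded complete sequence $\{f_k\}_{k\in\N}$ in $Y$ such that, for every $J\subseteq\N$, the operator
$$T_J:\ell^1(J)\to Y,\qquad T_Jc=\sum_{k\in J}c_kf_k ,$$
is either onto or bounded below, but no subfamily is both complete and minimal.
\end{proposition}

Every subfamily of this sequence expands the elements of its closed span in absolutely convergent series, and yet the sequence contains no basis for $Y$. So Theorem 2.4 fails in $Y$, and hence in $C[0,1]$.

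\medskip
\begin{pf}[Proof of Theorem 3.1]
A bounded lifting of an $\ell^1$-basis from a quotient is again an $\ell^1$-basis. So (1) passes to quotients, and Theorem 2.4 gives (2). Conversely, let $X_0\subseteq X$ be isomorphic to $\ell^1$. Every separable Banach space is a quotient of $\ell^1$, so $X_0/N$ is isomorphic to $Y$ for some closed subspace $N$. Then $X/N$ contains a copy of $Y$, and (2) fails.
\end{pf}

The space $Y$ will be generated by a bush, as is familiar from the theory of the Radon--Nikod\'ym property. The point of the construction is a small perturbation of the bush.

\medskip
\begin{pf}[Proof of Proposition 3.2]
Choose a bijection $(t,k,j)\mapsto t_{k,j}$ from $\N\times\N\times\{1,2,3\}$ onto $\N\setminus\{1\}$ with $t_{k,j}>t$. This makes $\N$ a tree with root $1$, in which the children $t_{k,j}$ of $t$ are grouped in triples indexed by $k$. Let $Y$ be the quotient of $\ell^1$ by the closed span of the vectors $e_t-\frac13\sum_je_{t_{k,j}}$, and let $m_t$ be the image of $e_t$. Writing $g(t)=g(m_t)$, we identify $Y^*$ with the space of bounded functions on $\N$ satisfying
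\begin{equation}\label{mean}
g(t)=\frac13\sum_{j=1}^3g(t_{k,j})\qquad\mbox{for all } t,k,
\end{equation}
with the supremum norm. Define
$$d_{t,k}=m_{t_{k,1}}-m_{t_{k,2}},\qquad f_k=m_k+\sum_{t=1}^\infty100^{-t}d_{t,k}.$$
Then $\|f_k-m_k\|\le2/99$. Fix $J\subseteq\N$.

{\it Case 1: $\sup_{k\in J}|g(k)|\ge\frac14\|g\|$ for all $g\in Y^*$.} Then $\sup_{k\in J}|g(f_k)|\ge\frac15\|g\|$. So $T_J^*$ is bounded below and $T_J$ is onto. This case includes $J=\N$, so the whole sequence is complete.

{\it Case 2: some $g\in Y^*$ with $\|g\|=1$ satisfies $|g|\le\frac14$ on $J$.} Put $v=\max(|g|-\frac14,0)$. Then $v=0$ on $J$ and $\sup v=\frac34$. By convexity,
\begin{equation}\label{sub}
v(s)\le\frac13\sum_{j=1}^3v(s_{k,j})\qquad\mbox{for all } s,k.
\end{equation}
Fix $t$ with $v(t)\ge\frac7{12}$. In each triple of children of $t$ the values of $v$ add up to at least $\frac74$, so at least two of them are $\ge\frac12$.

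Let $\sigma_k$, $k\in\N$, be any scalars of modulus one. We define a function $h$ with $|h|\le v$. Put $h=0$ outside the set of proper descendants of $t$. In the $k$-th triple of children of $t$, give $h$ the values $z$ and $-z$ at two points where $v\ge\frac12$, and the value $0$ at the third point. Here $z$ is chosen so that
$$h(t_{k,1})-h(t_{k,2})=\sigma_k/2 ,$$
which forces $|z|\le\frac12$. If $h(s)$ has been defined at a proper descendant $s$ of $t$, put
$$h(s_{k,j})=\frac{3\,h(s)\,v(s_{k,j})}{v(s_{k,1})+v(s_{k,2})+v(s_{k,3})}.$$
If the denominator vanishes, then $h(s)=0$ by (\ref{sub}), and we put $h(s_{k,j})=0$. The inequality $|h|\le v$ is preserved by (\ref{sub}), and $h$ satisfies (\ref{mean}) at every node. Thus $h\in Y^*$, $\|h\|\le1$, and $h=0$ on $J$.

Descendants of $t$ are larger than $t$, so $h(d_{s,k})=0$ for $s<t$. Also $h(d_{t,k})=\sigma_k/2$, and $|h(d_{s,k})|\le2$ for $s>t$. Hence
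$$\Big|h(f_k)-\frac{\sigma_k}{2}\,100^{-t}\Big|\le\frac2{99}\,100^{-t},\qquad k\in J .$$
Given $c\in\ell^1(J)$, choose the $\sigma_k$ so that $\sigma_kc_k=|c_k|$. This yields $\|T_Jc\|\ge\frac14\,100^{-t}\|c\|_1$, so $T_J$ is bounded below.

If $\{f_k\}_{k\in J}$ were complete and minimal, then in either case $T_J$ would be an isomorphism onto $Y$. We rule this out by showing that $Y$ contains $L^1[0,1]$. That space contains $\ell^2$ and so does not embed in $\ell^1$.

Let $S_0=\{1\}$ and $S_{n+1}=\{s_{1,j}:s\in S_n,\ j=1,2,3\}$. Any function of modulus at most one on $S_n$ extends to an element of the unit ball of $Y^*$: define it on $S_{n-1},\dots,S_0$ by averaging, and give every remaining node the value of its parent. Therefore $\|\sum_{s\in S_n}a_sm_s\|=\sum_{s\in S_n}|a_s|$. Identify $S_n$ in the natural way with the triadic intervals $D_s$ of length $3^{-n}$. Since $m_s=\frac13\sum_jm_{s_{1,j}}$, the map $3^n1_{D_s}\mapsto m_s$ extends to an isometry of $L^1[0,1]$ into $Y$.
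\end{pf}

We do not know whether the quotients can be omitted from Theorem 3.1, that is, whether a counterexample exists inside $\ell^1$ itself.

\section{Conditional expansions in Hilbert spaces.}

A sequence $\{f_i\}$ is a {\it Schauder frame} for a Hilbert space if there are vectors $g_i$ such that $f=\sum_i\ip{f}{g_i}f_i$ for every $f$, the series converging in the given order. One might expect a version of Theorem 2.4 for Schauder frames and Schauder bases. There is none.

\begin{theorem}
There is a complete sequence of unit vectors in a separable Hilbert space such that every subsequence is a Schauder frame for its closed span, but no subsequence is both complete and minimal. In particular, no subsequence is a Schauder basis for the space in any order.
\end{theorem}

The proof rests on a finite-dimensional statement. For a subset $J$ of a basis, let $P_J$ denote the {\it orthogonal} projection onto its span.

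\begin{proposition}
Let $E$ be a finite-dimensional Hilbert space and $\eta>0$. There is a finite-dimensional Hilbert space $W\supseteq E$ with a normalized basis, of basis constant at most $2$, such that for every subset $J$ of the basis the function $y\mapsto\|P_Jy\|^2$ varies by at most $\eta$ on the unit sphere of $E$.
\end{proposition}

We need some notation and two lemmas. Call an ordered basis {\it $\epsilon$-monotone} if $|\ip uv|\le\epsilon\|u\|\|v\|$ whenever $u$ lies in the span of an initial segment and $v$ in the span of the remaining elements. This inequality implies
\begin{equation}\label{angle}
\|u+v\|^2\ge(1-\epsilon)(\|u\|^2+\|v\|^2).
\end{equation}
Conversely, a basis with basis constant $C$ is $\sqrt{C^2-1}$-monotone, as one sees by minimizing over $\lambda$ in $\|u\|\le C\|u+\lambda v\|$.

Let $G$ be a Hilbert space with a normalized basis $b_1,\dots,b_M$. Let $A=(A_1,\dots,A_M)$ be a tuple of positive contractions on a finite-dimensional Hilbert space $V$. Define a self-adjoint operator $\Pi(A)$ on $G\otimes V$ by
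\begin{equation}\label{Pi}
\ip{\Pi(A)y}{y}=\max_{v_1,\dots,v_M\in V}\Big\{2\re\ip zy-\|z\|^2-\sum_j\ip{(\id-A_j)v_j}{v_j}\Big\},
\end{equation}
where $z=\sum_jb_j\otimes A_j^{1/2}v_j$. The quadratic form subtracted here is positive definite in $(v_j)$, because $\|z\|^2$ dominates a positive multiple of $\sum_j\ip{A_jv_j}{v_j}$. It follows that the maximum is a quadratic form in $y$, that $\Pi(A)$ depends continuously on $A$, and that the unique maximizer has $z=\Pi(A)y$. Clearly $0\le\Pi(A)\le\id$.

When $V$ is the scalar field, $A$ is a point $t\in[0,1]^M$, and
\begin{equation}\label{Pit}
\ip{\Pi(t)y}{y}=\max_{z}\Big\{2\re\ip zy-\|z\|^2-\sum_{j:\,t_j>0}(t_j^{-1}-1)|z_j|^2\Big\}.
\end{equation}
Here the maximum is over all $z=\sum z_jb_j$ with $z_j=0$ whenever $t_j=0$. In particular, $\Pi(t)$ increases with $t$.

The basis in the first lemma is a dyadic variant of Babenko's classical conditional bases, which are defined by power weights.

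\begin{lemma}
For each $\epsilon>0$ there are a finite-dimensional Hilbert space $G$ with a normalized $\epsilon$-monotone basis $b_1,\dots,b_M$, and orthonormal vectors $\alpha,\alpha'\in G$, such that for all $t\in[0,1]^M$,
$$\ip{\Pi(t)\alpha'}{\alpha'}\le\ip{\Pi(t)\alpha}{\alpha}\qquad\mbox{and}\qquad|\ip{\Pi(t)\alpha}{\alpha'}|\le\epsilon .$$
\end{lemma}

\begin{pf}
Choose $1<q\le3/2$ with $49(q-1)\le\epsilon^2$, and then $m\ge1$ with $q^{-m/2}\le\epsilon$. Put $a_m=1$ and $a_l=(q-1)q^{m-l-1}$ for $0\le l<m$, so that $\sum_{l\ge k}a_l=q^{m-k}$. Let $E_l$ denote averaging over the dyadic subintervals of $[0,1)$ of length $2^{-l}$. Let $G$ be the range of $E_m$, with the norm
\begin{equation}\label{norm}
\|z\|^2=\sum_{l=0}^ma_l\|E_lz\|_{L^2}^2=\sum_{l=0}^ma_l2^l\sum_{|D|=2^{-l}}\Big|\int_Dz\Big|^2 ,
\end{equation}
where $D$ runs over dyadic intervals. Then $\|z\|_{L^2}\le\|z\|\le q^{m/2}\|z\|_{L^2}$. Let the $b_j$ be the normalized indicators of the dyadic intervals of length $2^{-m}$, from left to right.

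We first estimate the basis constant. Let $x\in(0,1)$ be a multiple of $2^{-m}$ and $u=z1_{[0,x)}$. The binary expansion of $x$ splits $[0,x)$ into dyadic intervals $D_1,\dots,D_m$, where $D_k$ is empty or has length $2^{-k}$. Put $s_k=q^{(m-k)/2}2^{k/2}|\int_{D_k}z|$. The Cauchy--Schwarz inequality gives $2^k|\int_{D_k}z|^2\le\int_{D_k}|E_lz|^2$ for $l\ge k$. Multiplying by $a_l$ and summing, we get $\sum_ks_k^2\le\|z\|^2$.

For each $l<m$, at most one dyadic interval of length $2^{-l}$ has $x$ in its interior, and it meets $[0,x)$ in $\bigcup_{k>l}D_k$. Every other term of (\ref{norm}) for $u$ is either zero or the same as for $z$. Since $\sum_{n\ge1}(3/4)^{n/2}<7$, Young's inequality gives
$$\|u\|^2\le\|z\|^2+(q-1)\sum_{l<m}\Big(\sum_{k>l}s_k\,(q/2)^{(k-l)/2}\Big)^2\le\big(1+49(q-1)\big)\|z\|^2 .$$
So the basis is $\epsilon$-monotone.

Let $\alpha$ be the constant $q^{-m/2}$, and let $\alpha'$ take the values $1$ and $-1$ alternately on the intervals of length $2^{-m}$. These vectors are orthonormal, and
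$$\ip z\alpha=q^{m/2}\int z,\qquad\ip z{\alpha'}=\int z\alpha' .$$
The function $\tilde z=q^{-m/2}\alpha'z$ satisfies $\|\tilde z\|\le\|z\|$, $|\tilde z_j|\le|z_j|$ and $\ip{\tilde z}{\alpha}=\ip z{\alpha'}$. By (\ref{Pit}), this proves the first inequality.

For the second, let $z=\Pi(t)\alpha$ be the maximizer in (\ref{Pit}) for $y=\alpha$. Define a function $z^+\ge0$ in $G$ as follows. Give $[0,1)$ the mass $|\int z|$. Then divide the mass of each dyadic interval between its halves $D',D''$ in the proportion $|\int_{D'}z|:|\int_{D''}z|$. By induction, $\int_Dz^+\le|\int_Dz|$ for all dyadic $D$. By (\ref{norm}), $z^+$ is admissible in (\ref{Pit}) and does at least as well as $z$. Hence $z=z^+\ge0$, and
$$|\ip z{\alpha'}|\le\int z=q^{-m/2}\ip{\Pi(t)\alpha}{\alpha}\le\epsilon .$$
\end{pf}

\begin{lemma}
For each $K\in\N$ and $0<\epsilon\le1$ there are a finite-dimensional Hilbert space $W$ with a normalized $\epsilon$-monotone basis, and orthonormal vectors $\beta_1,\dots,\beta_K\in W$, with the following property. For every subset $J$ of the basis, the compression of $P_J$ to $\spn\{\beta_r\}$ is within $\epsilon$, in operator norm, of an operator $\beta_r\mapsto\tau_r\beta_r$ with $1\ge\tau_1\ge\cdots\ge\tau_K\ge0$.
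\end{lemma}

\begin{pf}
For $K=1$, take $W$ one-dimensional. Assume the lemma for $K$ and all $\epsilon$. Given $\epsilon$, put $\gamma=\epsilon/4$ and take $G$, $b_j$, $\alpha$, $\alpha'$ from Lemma 4.3 for $\gamma$. The $M$-tuples of positive contractions on a $K$-dimensional space form a compact set. So there is a $\delta\in(0,\gamma]$ such that
$$\max_j\|A_j-A_j'\|\le\delta\quad\Longrightarrow\quad\|\Pi(A)-\Pi(A')\|\le\gamma .$$
Take $W$, its basis $\{w_i\}$, and $\beta_1,\dots,\beta_K$ from the induction hypothesis for $\delta$. Let $V=\spn\{\beta_r\}$, and let $Q$ be the orthogonal projection of $W$ onto $V$. With $\{e_j\}$ the standard basis of $\ell^2_M$, put
$$W'=(G\otimes V)\oplus(\ell^2_M\otimes V^\perp),\qquad U_jw=b_j\otimes Qw+e_j\otimes(w-Qw).$$
Each $U_j$ is an isometry, and $W'$ is the algebraic direct sum of the spaces $U_jW$. So the vectors $U_jw_i$, ordered first by $j$ and then by $i$, form a normalized basis of $W'$.

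We check that it is $\epsilon$-monotone. Expanding in orthonormal bases of $V$ and $V^\perp$ shows that $|\ip uv|\le\gamma\|u\|\|v\|$ for $u\in\sum_{j\le n}U_jW$ and $v\in\sum_{j>n}U_jW$. For a cut inside the $n$-th group, write $u=u_1+u_2$ and $v=v_1+v_2$. Here $u_1$ belongs to the earlier groups, $u_2,v_1\in U_nW$, and $v_2$ belongs to the later groups. The inner product of any two of these four vectors is at most $\gamma$ times the product of their norms. By (\ref{angle}),
$$|\ip uv|\le\gamma(\|u_1\|+\|u_2\|)(\|v_1\|+\|v_2\|)\le\frac{2\gamma}{1-\gamma}\|u\|\|v\|\le\epsilon\|u\|\|v\| .$$

A subset $J$ of the new basis has the form $\bigcup_jU_jJ_j$, where the $J_j$ are subsets of the old basis. Put $A_j=QP_{J_j}|_V$. We claim that the compression of $P_J$ to $G\otimes V$ is $\Pi(A)$. For $y\in G\otimes V$, the number $\|P_Jy\|^2$ is the maximum of $2\re\ip xy-\|x\|^2$ over all $x=\sum_jU_jx_j$ with $x_j\in\spn J_j$. With $z=\sum_jb_j\otimes Qx_j$, this expression equals
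\begin{equation}\label{comp}
2\re\ip zy-\|z\|^2-\sum_j\big(\|x_j\|^2-\|Qx_j\|^2\big).
\end{equation}
The restriction of $Q$ to $\spn J_j$ has a polar decomposition $A_j^{1/2}S_j$, where $S_j$ is a partial isometry onto the range of $A_j$. Given $x_j$, the vector $v_j=S_jx_j$ satisfies $A_j^{1/2}v_j=Qx_j$ and $\|v_j\|\le\|x_j\|$. Given $v_j$, the vector $x_j=S_j^*v_j$ satisfies $Qx_j=A_j^{1/2}v_j$ and $\|x_j\|\le\|v_j\|$. So (\ref{Pi}) and (\ref{comp}) have the same maximum, which proves the claim.

By the induction hypothesis, each $A_j$ is within $\delta$ of an operator $A_j':\beta_r\mapsto t_j^r\beta_r$, where $t^1\ge\cdots\ge t^K$ coordinatewise in $[0,1]^M$. For the tuple $A'$, the maximum in (\ref{Pi}) splits over $r$. Thus $\Pi(A')$ is the orthogonal sum of the operators $\Pi(t^r)$ acting on the spaces $G\otimes\beta_r$.

Consider the $K+1$ orthonormal vectors
$$\alpha\otimes\beta_1,\ \dots,\ \alpha\otimes\beta_K,\ \alpha'\otimes\beta_K .$$
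The matrix of the compression of $\Pi(A')$ to their span has nonincreasing diagonal entries in $[0,1]$, by the monotonicity of $\Pi(t)$ and Lemma 4.3. Its only possible off-diagonal entries couple the last two vectors, and they have modulus at most $\gamma$. The compression of $P_J$ is therefore within $2\gamma\le\epsilon$ of a diagonal operator of the required form.
\end{pf}

\begin{pf}[Proof of Proposition 4.2]
Let $d=\dim E$. Choose $n\in\N$ and $\epsilon\le1/2$ with $2\epsilon+1/n\le\eta$, and apply Lemma 4.4 with $K=dn$. By (\ref{angle}), the basis constant is at most $2$. Identify $E$ with the span of the orthonormal vectors
$$y_a=n^{-1/2}\sum_{i=0}^{n-1}\beta_{a+id},\qquad a=1,\dots,d .$$
The compression of $\beta_r\mapsto\tau_r\beta_r$ to $E$ is diagonal in this basis, with entries $\frac1n\sum_{i=0}^{n-1}\tau_{a+id}$. Since the $\tau_r$ are nonincreasing and lie in $[0,1]$, these entries differ from each other by at most $1/n$.
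\end{pf}

\begin{pf}[Proof of Theorem 4.1]
Let $H_0$ be a two-dimensional Hilbert space. For $n\ge1$, obtain $H_n\supseteq H_{n-1}$ and its basis $B_n$ from Proposition 4.2 with $\eta=2^{-n-1}$. Let $\h$ be the completion of $\bigcup_nH_n$. Our sequence lists $B_1,B_2,\dots$ in this order. It is complete.

A subsequence is given by subsets $J_n\subseteq B_n$. Let $P_n$ be the orthogonal projection of $\h$ onto $\spn J_n$, and let $Q_n$ be the orthogonal projection onto $H_n$. Put $\theta_n=\|P_nQ_{n-1}\|^2$. Then
\begin{equation}\label{iso}
\|P_ny\|^2\ge(\theta_n-2^{-n-1})\|y\|^2,\qquad y\in H_{n-1}.
\end{equation}

{\it Case 1: $\sum\theta_n=\infty$.} Fix $n_0\ge1$ and $y\in\h$. Put $y_{n_0-1}=y$ and $y_n=y_{n-1}-P_ny_{n-1}$ for $n\ge n_0$. If $y\in\bigcup_nH_n$, then $y_{n-1}\in H_{n-1}$ for all large $n$. For such $n$, (\ref{iso}) gives
$$\|y_n\|^2\le(1-\theta_n+2^{-n-1})\|y_{n-1}\|^2 ,$$
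so $y_n\to0$. The maps $y\mapsto y_n$ are linear contractions, so $y_n\to0$ for every $y\in\h$. Hence $y=\sum_{n\ge n_0}P_ny_{n-1}$.

Expand the $n$-th term in the elements of $J_n$. The coefficients are bounded linear functionals of $y$, and the partial sums of this expansion have norm at most $2\|y_{n-1}\|$, which tends to $0$. Thus the subsequence is a Schauder frame for $\h$. Since $n_0$ was arbitrary, all its tails are complete, so it is not minimal.

{\it Case 2: $\sum\theta_n<\infty$.} Choose $n_0$ with $\sum_{n\ge n_0}\theta_n\le1/16$. On the Hilbert space direct sum $\bigoplus_{n\ge n_0}\spn J_n$ define
$$Sz=\sum_n(z_n-Q_{n-1}z_n),\qquad Rz=\sum_nQ_{n-1}z_n .$$
We have $\|Q_{n-1}z_n\|^2\le\theta_n\|z_n\|^2$, so $\|R\|\le1/4$. The terms of $Sz$ lie in the mutually orthogonal spaces $H_n\ominus H_{n-1}$, so $\frac34\|z\|\le\|Sz\|\le\|z\|$. Hence $S+\lambda R$ is bounded below for $0\le\lambda\le1$.

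Taking $\lambda=1$, we see that the tail $J_{n_0},J_{n_0+1},\dots$ is a Schauder basis for its closed span. So the whole subsequence consists of a basis for its closed span and finitely many further elements. In particular, it is a Schauder frame for that span.

It remains to show that it is incomplete. By the stability of the semi-Fredholm index [K, Section IV.5], the ranges of $S$ and $S+R$ have the same codimension. So it suffices to prove that the range of $S$ has infinite codimension. This follows if $|J_n|<\dim H_n-\dim H_{n-1}$ for each $n\ge n_0$.

Since $S$ is injective, the only alternative is equality. In that case add one more element of $B_n$ to $J_n$, and let $P$ be the orthogonal projection onto the enlarged span. By counting dimensions, this span contains a unit vector of $H_{n-1}$. So Proposition 4.2 gives $\|Py\|^2\ge3/4$ for all unit vectors $y\in H_{n-1}$. But $P-P_n$ has rank one and $\dim H_{n-1}\ge2$. Hence some unit vector $y\in H_{n-1}$ has $\|Py\|^2=\|P_ny\|^2\le1/16$, a contradiction.
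\end{pf}

\section{Testing only the complete subfamilies.}

For frames, Theorem 2.1 can also be strengthened in another direction. The lemma we need follows, for Parseval frames, from Lyons' completeness theorem for determinantal measures [L, Theorem 7.11], applied to a subspace of $\ell^2$ and to its orthogonal complement. We give a direct proof.

\begin{lemma}
Every complete Bessel sequence has a complete subfamily $\ftj$ such that $\sum_{i\in J}c_if_i=0$ with $c\in\ell^2(J)$ implies $c=0$.
\end{lemma}

\begin{pf}
We may take $I=\N$. Starting with $n_0=0$ and $A_0=\emptyset$, we construct integers $n_k$ and sets $A_k\subseteq\{1,\dots,n_k\}$ such that $A_k$ indexes a linearly independent family and $K_k=A_k\cup\{i:i>n_k\}$ indexes a complete one.

Enlarge $A_{k-1}$ to a finite set $A\subseteq K_{k-1}$ which indexes a linearly independent family whose span comes within $1/k$ of $f_1,\dots,f_k$. Choose vectors $g_a$, $a\in A$, biorthogonal to this family. Choose $n_k>n_{k-1}$ beyond $A$ so that
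$$\sum_{i>n_k}|\ip{f_i}{g_a}|^2\le k^{-2},\qquad a\in A .$$
Delete from $K_{k-1}$ a maximal subset of $\{1,\dots,n_k\}\setminus A$ whose deletion preserves completeness. This defines $K_k$ and $A_k$.

By maximality, for each $b\in A_k\setminus A$ there is a vector $h_b$ with $\ip{f_i}{h_b}=\delta_{i,b}$ for all $i\in K_k$. So $A_k$ indexes a linearly independent family. Subtracting multiples of the $h_b$ from $g_a$, we can also arrange that $\ip{f_i}{g_a}=\delta_{i,a}$ for all $i\in A_k$, without changing $\ip{f_i}{g_a}$ for $i>n_k$.

The set $J=\bigcup_kA_k$ indexes a complete family and is contained in every $K_k$. If $\sum_{i\in J}c_if_i=0$ with $c\in\ell^2(J)$, pairing with $g_a$ gives $|c_a|\le\|c\|_2/k$ for $a\in A_{k-1}$. Hence $c=0$.
\end{pf}

\begin{theorem}
If every complete subfamily of a frame is a frame, then it has the subframe property, and so it contains a Riesz basis.
\end{theorem}

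\begin{pf}
Fix $J\subseteq I$, and let $P$ be the orthogonal projection onto $[J]^\perp$. Apply Lemma 5.1 to $\{Pf_i\}_{i\in I\setminus J}$ in $[J]^\perp$, obtaining a set $L$. Then $\{f_i\}_{i\in J\cup L}$ is complete, and hence a frame. So each $f\in[J]$ equals $\sum_{i\in J\cup L}c_if_i$ with square summable coefficients. Applying $P$ shows that $c_i=0$ for $i\in L$. Thus $c\mapsto\sum_{i\in J}c_if_i$ maps $\ell^2(J)$ onto $[J]$, which means that $\ftj$ is a frame for $[J]$.
\end{pf}

For general sequences the analogue of Lemma 5.1 fails, as Szankowski and Terenzi [ST] showed. Our last example shows that Theorems 2.4 and 5.2 cannot be combined.

\medskip\noindent{\bf Example:}
Consider the indicators of the dyadic intervals in $L^2[0,1)$. We claim that every complete subfamily $\mathcal J$ is unconditionally representing and that none is minimal.

Given a finite $\mathcal S\subseteq\mathcal J$, consider the set of points lying in the members of $\mathcal S$ and in no other members of $\mathcal J$. Every function in the span of $\mathcal J$ is constant there, so this set is null. Hence almost every point lies in infinitely many members of $\mathcal J$. For each $n$, the maximal members of length at most $2^{-n}$ therefore partition $[0,1)$ up to a null set.

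It follows that every $f\in L^2$ can be approximated by finite linear combinations of disjoint, arbitrarily short members of $\mathcal J$. In particular, $\mathcal J$ is not minimal. Iterating the approximation, we can write $f=\sum_nu_n$ with $\sum_n\|u_n\|<\infty$, where each $u_n$ is a finite combination of disjoint members not used before. Every subsum of the terms of $u_n$ has norm at most $\|u_n\|$, so the resulting expansion of $f$ converges unconditionally.

\bigskip
\begin{center}{\large References:}\end{center}

\noindent[Ca] Casazza, P.G.: {\it Characterizing Hilbert space frames with the subframe property.} Illinois J. Math. {\bf 41} (1997); arXiv:math/9811149.

\medskip\noindent[CC1] Casazza, P.G. and Christensen, O.: {\it Hilbert space frames containing a Riesz basis and Banach spaces which have no subspace isomorphic to $c_0$.} J. Math. Anal. Appl. {\bf 202} (1996); arXiv:math/9509214.

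\medskip\noindent[CC2] Casazza, P.G. and Christensen, O.: {\it Frames containing a Riesz basis and preservation of this property under perturbations.} SIAM J. Math. Anal. {\bf 29} (1998); arXiv:math/9509215.

\medskip\noindent[Ch] Christensen, O.: {\it Frames containing a Riesz basis and approximation of the frame coefficients using finite-dimensional methods.} J. Math. Anal. Appl. {\bf 199} (1996).

\medskip\noindent[ES] Erd\H{o}s, P. and Straus, E.G.: {\it On linear independence of sequences in a Banach space.} Pacific J. Math. {\bf 3} (1953), 689--694.

\medskip\noindent[K] Kato, T.: {\it Perturbation theory for linear operators.} Second edition, Springer-Verlag, 1976.

\medskip\noindent[L] Lyons, R.: {\it Determinantal probability measures.} Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 98} (2003); arXiv:math/0204325.

\medskip\noindent[LT] Lindenstrauss, J. and Tzafriri, L.: {\it Classical Banach spaces I.} Springer-Verlag, 1977.

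\medskip\noindent[ST] Szankowski, A. and Terenzi, P.: {\it Independent sequences in Banach spaces.} Israel J. Math. {\bf 41} (1982), 147--150.

\medskip\noindent[V] Vershynin, R.: {\it Subsequences of frames.} Studia Math. {\bf 145} (2001); arXiv:math/9902097.

\end{document}
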